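\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\ggo}{\mathfrak{g}}
\newcommand{\tg}{\mathfrak{t}}
\newcommand{\qg}{\mathfrak{q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\kil}{\operatorname{B}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\tr}{\operatorname{tr}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Pluriclosed metrics and Cartan $3$-forms]{Pluriclosed metrics on compact semisimple Lie groups and Cartan $3$-forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the Lauret--Montedoro classification of left and $\Ad(T)$-invariant pluriclosed metrics on a compact semisimple Lie group with maximal torus $T$. When the $3$-form $d^c\omega$ is closed, it is a Cartan form plus an exact form, and the classification follows by separating even and odd terms in this equality.
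\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{intro}

Let $(M,J,g)$ be a Hermitian manifold and set $\omega=g(J\cdot,\cdot)$. The metric is \emph{pluriclosed}, or SKT, when the $3$-form $d^c\omega$ is closed. Compact Lie groups supply basic non-K\"ahler examples: for a bi-invariant metric $b$ and a compatible left-invariant complex structure, $d^c\omega$ is the closed \emph{Cartan form} $\Omega_b:=b([\cdot,\cdot],\cdot)$ (see e.g.\ \cite[Appendix A]{MS}).

Let $G$ be a compact connected semisimple Lie group of even dimension, and let $\kil$ be the Killing form of its Lie algebra $\ggo$. The left-invariant complex structures on $G$ are those of Samelson and Wang (see \cite{Sml,Wng,Ptt}). Each is built from a maximal torus $T$, a set $\Delta^+$ of positive roots and a linear complex structure on the Lie algebra $\tg$ of $T$. A compatible left and $\Ad(T)$-invariant metric $g$ amounts to a Hermitian inner product on $\tg$ and numbers $x_\alpha>0$, $\alpha\in\Delta^+$, where $g=-x_\alpha\kil$ on the real root plane of $\alpha$. The following is known about the pluriclosed condition in this setting.
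\begin{enumerate}[(a)]
\item Fino and Grantcharov \cite[Theorem 3.1]{FG} used the cohomology of the fibration $G\to G/T$ to show that a pluriclosed $g$ agrees on $\tg$ with a bi-invariant metric.

\item Barbaro \cite[Theorem 3.1]{Brb} computed the $(1,1)$-Aeppli cohomology of $(G,J)$ when $J$ admits a compatible bi-invariant metric.

\item Lauret and Montedoro \cite[Theorem 3.7]{LM} found all the pluriclosed metrics $g$. Their result was later extended to real semisimple groups of inner type by Kwong \cite{Kwn}, and to compact homogeneous complex manifolds by Lauret \cite{Lrt}.
\end{enumerate}

The purpose of this note is to give a simpler proof of the classification in \cite{LM}, which reads as follows (Theorem \ref{main} is the detailed version). We write $\ggo=\ggo_1\oplus\dots\oplus\ggo_s$ for the decomposition into simple ideals and set $\tg_i:=\tg\cap\ggo_i$.

\begin{theorem}\label{main-intro}\cite{LM}
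A left and $\Ad(T)$-invariant metric $g$ compatible with a Samelson complex structure on $G$ is pluriclosed if and only if the $\tg_i$ are pairwise $g$-orthogonal and, after rescaling $g$ on each simple factor, $g=-\kil$ on $\tg$ and
$$
x_\alpha=1+\sum_j k^\alpha_j\,(x_{\alpha_j}-1), \qquad\forall\alpha=\sum_j k^\alpha_j\alpha_j\in\Delta^+,
$$
where the $\alpha_j$ are the simple roots. This formula is equivalent to having $x_{\alpha+\beta}=x_\alpha+x_\beta-1$ whenever $\alpha,\beta,\alpha+\beta\in\Delta^+$.
\end{theorem}

The proof in \cite{LM} expands the $4$-form $dd^c\omega$ in root vectors. It then determines $g|_\tg$ by solving the cases $A_2$, $B_2$ and $G_2$ and moving along the Dynkin diagram, and determines the $x_\alpha$ by an induction based on the values of the structure constants $N_{\alpha,\beta}^2$. For the converse, it checks two families of equations. (Our comparison is with this proof; of the more general works \cite{Kwn,Lrt} we have consulted only the opening parts.)

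Here $dd^c\omega$ is never expanded in root vectors. We integrate the equation $dd^c\omega=0$ once, obtaining
$$
d^c\omega=\Omega_b+d\sigma
$$
with $b$ symmetric and $\sigma$ skew-symmetric, and evaluate this equality on two kinds of triples. Each time, $g$ and $b$ contribute even terms and $\sigma$ contributes odd ones. The even terms give the theorem, including the result in (a). No case distinction among root systems arises, and the values of the $N_{\alpha,\beta}$ are not needed.

The decomposition of a closed $3$-form used above is classical (see \cite{CE,Ksz}). We include its short proof, so that the argument relies only on the elementary facts listed in \S\ref{roots}.

\section{Invariant forms on Hermitian Lie groups}\label{preli}

Our notation for roots is that of \S\ref{roots}. Left-invariant tensors are viewed as multilinear forms on $\ggo$, extended $\CC$-linearly to $\ggo^c$. For a $2$-form $\sigma$,
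\begin{equation}\label{d2}
d\sigma(X,Y,Z)=-\sigma([X,Y],Z)-\sigma([Y,Z],X)-\sigma([Z,X],Y).
\end{equation}
The $\ad$-invariant symmetric bilinear forms on $\ggo$ are those of the form
\begin{equation}\label{b}
b=-z_1\kil|_{\ggo_1}-\dots-z_s\kil|_{\ggo_s}, \qquad z_i\in\RR,
\end{equation}
and the bi-invariant metrics are the ones with all $z_i>0$. For any such $b$, the $3$-form $\Omega_b=b([\cdot,\cdot],\cdot)$ is closed by the Jacobi identity.

We fix a Samelson complex structure $J$, that is,
$$
J\tg=\tg, \qquad JE_\alpha=\pm\im E_\alpha, \quad\forall\alpha\in\pm\Delta^+,
$$
and a compatible left and $\Ad(T)$-invariant metric $g$. By \eqref{d2}, the $\Ad(T)$-invariant form $d^c\omega:=-d\omega(J\cdot,J\cdot,J\cdot)$ is
\begin{equation}\label{dc}
d^c\omega(X,Y,Z)=g([JX,JY],Z)+g([JY,JZ],X)+g([JZ,JX],Y).
\end{equation}

An $\Ad(T)$-invariant multilinear form vanishes on weight vectors whose weights have nonzero sum. Thus, for $g$ and for any $\Ad(T)$-invariant $2$-form $\sigma$,
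\begin{equation}\label{xu}
g(\cdot,E_\alpha)=-x_\alpha\kil(\cdot,E_\alpha), \qquad \sigma(\cdot,E_\alpha)=u_\alpha\kil(\cdot,E_\alpha), \qquad\forall\alpha\in\Delta,
\end{equation}
where $x_\alpha:=-g(E_{-\alpha},E_\alpha)$ and $u_\alpha:=\sigma(E_{-\alpha},E_\alpha)$. Since $g$ is symmetric and $\sigma$ is skew-symmetric,
\begin{equation}\label{parity}
x_{-\alpha}=x_\alpha, \qquad u_{-\alpha}=-u_\alpha.
\end{equation}

\begin{lemma}\label{comp}
Let $b$ be as in \eqref{b} and let $\sigma$ be an $\Ad(T)$-invariant $2$-form. Up to the order of the arguments, the components of $d^c\omega$, $\Omega_b$ and $d\sigma$ on weight vectors are zero except possibly for
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c}
 & (E_\alpha,E_{-\alpha},A) & (E_\alpha,E_\beta,E_{-\alpha-\beta}) \\ \hline
d^c\omega & g(H_\alpha,A) & N_{\alpha,\beta}\,(x_{\alpha+\beta}-x_\alpha-x_\beta) \\
\Omega_b & b(H_\alpha,A) & -N_{\alpha,\beta}\,z_i \\
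d\sigma & -\sigma(H_\alpha,A) & N_{\alpha,\beta}\,(u_{\alpha+\beta}-u_\alpha-u_\beta)
\end{array}
$$
In the first column, $\alpha\in\Delta$ and $A\in\tg^c$. In the second, $\alpha,\beta,\alpha+\beta\in\Delta_i$ are all positive or all negative.
\end{lemma}

\begin{remark}
The first row also appears in \cite[Lemma 2.2]{LM}.
\end{remark}

\begin{proof}
The weights of the arguments must add up to zero, and all three forms vanish on $\tg$, which is abelian and $J$-invariant. Since two out of any three roots have the same sign, only the triples in the table remain.

On $(E_\alpha,E_{-\alpha},A)$, we have $[JE_\alpha,JE_{-\alpha}]=[E_\alpha,E_{-\alpha}]=H_\alpha$, so the first terms of \eqref{dc} and \eqref{d2} give the listed values. The other two terms cancel: in \eqref{dc} they are $\pm\im\,\alpha(JA)\,g(E_\alpha,E_{-\alpha})$, and in \eqref{d2} they are $\pm\alpha(A)\,\sigma(E_\alpha,E_{-\alpha})$.

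On $(E_\alpha,E_\beta,E_\gamma)$ with $\gamma:=-\alpha-\beta$, the invariance of $\kil$ gives
$$
\kil([E_\alpha,E_\beta],E_\gamma)=\kil([E_\beta,E_\gamma],E_\alpha)=\kil([E_\gamma,E_\alpha],E_\beta)=N_{\alpha,\beta}.
$$
Inserting $J$ in both entries changes the sign of the first bracket and leaves the other two unchanged. By \eqref{xu}, formulas \eqref{dc} and \eqref{d2} therefore give $N_{\alpha,\beta}(x_\gamma-x_\alpha-x_\beta)$ and $-N_{\alpha,\beta}(u_\gamma+u_\alpha+u_\beta)$, which are the listed values by \eqref{parity}. The row of $\Omega_b$ is immediate from its definition.
\end{proof}

The next lemma involves neither $J$ nor $g$.

\begin{lemma}\label{H3}
Any closed left and $\Ad(T)$-invariant $3$-form $\tau$ on $G$ can be written as $\tau=\Omega_b+d\sigma$, with $b$ as in \eqref{b} and $\sigma$ a left and $\Ad(T)$-invariant $2$-form.
\end{lemma}

\begin{remark}
This is the well-known description of $H^3(\ggo)$ (see \cite{CE,Ksz}). The proof below is the standard Casimir argument for Whitehead's second lemma (see \cite[Chapter III]{Jcb}), applied to $\tau$ regarded as a $\ggo^*$-valued $2$-cocycle (cf.\ \cite{NW}).
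\end{remark}

\begin{proof}
Take a $(-\kil)$-orthonormal basis $\{e_k\}$ of $\ggo$ and define
$$
h(X,Z):=\sum_k\tau(X,e_k,[Z,e_k]).
$$
The map $Z\mapsto\sum_k e_k\otimes[Z,e_k]$ is independent of the orthonormal basis, hence $\Ad(G)$-equivariant. Consequently, $h$ is $\Ad(T)$-invariant and, by differentiating,
\begin{equation}\label{equiv}
\sum_k\big([Y,e_k]\otimes[Z,e_k]+e_k\otimes[Y,[Z,e_k]]\big)=\sum_k e_k\otimes[[Y,Z],e_k].
\end{equation}
Now substitute $U=e_k$ and $V=[Z,e_k]$ in
\begin{align*}
0=d\tau(X,Y,U,V)={}&-\tau([X,Y],U,V)-\tau(X,Y,[U,V]) \\
&+\tau(X,[Y,U],V)+\tau(X,U,[Y,V]) \\
&-\tau(Y,[X,U],V)-\tau(Y,U,[X,V]),
\end{align*}
and sum over $k$. Since $\sum_k[e_k,[Z,e_k]]=Z$ (see \eqref{cas}), the first line gives $-h([X,Y],Z)-\tau(X,Y,Z)$. By \eqref{equiv}, the second gives $h(X,[Y,Z])$ and the third gives $-h(Y,[X,Z])$. Hence
$$
\tau(X,Y,Z)=-h([X,Y],Z)+h(X,[Y,Z])+h(Y,[Z,X]).
$$
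Write $h=b+\sigma$, with $b$ symmetric and $\sigma$ skew-symmetric. By \eqref{d2},
$$
(\tau-d\sigma)(X,Y,Z)=-b([X,Y],Z)+b([Y,Z],X)+b([Z,X],Y).
$$
The left-hand side vanishes for $Z=Y$, so $b([X,Y],Y)=0$ for all $X,Y$. Thus $b$ is $\ad$-invariant, and the right-hand side equals $\Omega_b(X,Y,Z)$.
\end{proof}

\section{Pluriclosed metrics}\label{SKT-sec}

We can now prove the classification. The normalized statement in Theorem \ref{main-intro} is obtained from parts (ii) and (iii) below by dividing the metric on $\ggo_i$ by $z_i$.

\begin{theorem}\label{main}
Let $J$ be a Samelson complex structure on a compact semisimple Lie group $G$, with maximal torus $T$. For a compatible left and $\Ad(T)$-invariant metric $g$, the following are equivalent.
\begin{enumerate}[{\rm (i)}]
\item $g$ is pluriclosed.

\item There is a bi-invariant metric $b$ as in \eqref{b} such that $g|_\tg=b|_\tg$ and
$$
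x_{\alpha+\beta}=x_\alpha+x_\beta-z_i, \qquad\forall\alpha,\beta,\alpha+\beta\in\Delta_i^+, \quad i=1,\dots,s.
$$

\item There is a bi-invariant metric $b$ as in \eqref{b} such that $g|_\tg=b|_\tg$ and
$$
x_\alpha=z_i+\sum_j k^\alpha_j\,(x_{\alpha_j}-z_i), \qquad\forall\alpha=\sum_j k^\alpha_j\alpha_j\in\Delta_i^+, \quad i=1,\dots,s.
$$

\item $d^c\omega=\Omega_b$ for some bi-invariant metric $b$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (i). By Lemma \ref{H3}, $d^c\omega=\Omega_b+d\sigma$, and we evaluate this equality using Lemma \ref{comp}. As the $H_\alpha$ span $\tg^c$, the first column says that
$$
g-b=-\sigma \qquad\text{on }\tg\times\tg.
$$
One side is symmetric and the other is skew-symmetric, so both vanish. Hence $g|_\tg=b|_\tg$, and in particular every $z_i$ is positive. As $N_{\alpha,\beta}\ne0$, the second column says that
$$
x_{\alpha+\beta}-x_\alpha-x_\beta+z_i=u_{\alpha+\beta}-u_\alpha-u_\beta
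$$
whenever $\alpha,\beta,\alpha+\beta\in\Delta_i$ have the same sign. By \eqref{parity}, passing from $(\alpha,\beta)$ to $(-\alpha,-\beta)$ preserves the left-hand side and changes the sign of the right-hand side, so again both vanish. This proves (ii).

If (ii) holds, then the first two rows of the table in Lemma \ref{comp} coincide (for negative roots, use $x_{-\alpha}=x_\alpha$), which is (iv). Part (iv) implies (i) because $\Omega_b$ is closed.

Finally, the equations in (ii) say that $\alpha\mapsto x_\alpha-z_i$ is additive on $\Delta_i^+$, and those in (iii) say that it is the restriction of a linear function. Linear functions are additive. Conversely, an additive function is determined by its values on the simple roots, since any other positive root is a sum of two positive roots of smaller height. Hence (ii) and (iii) are equivalent.
\end{proof}

\begin{remark}
Lauret and Montedoro note that their equations resemble the K\"ahler condition $x_{\alpha+\beta}=x_\alpha+x_\beta$ on $G/T$, and wonder whether there is a geometric reason for this. Part (iv) gives one. The metric $b$ is compatible with $J$ because $b|_\tg=g|_\tg$, and the implication from (ii) to (iv), applied to $b$ itself, shows that $\omega_b:=b(J\cdot,\cdot)$ satisfies $d^c\omega_b=\Omega_b$. Hence $d^c(\omega-\omega_b)=0$, that is, $\omega-\omega_b$ is closed. Since this form is $\Ad(T)$-invariant and has $\tg$ in its kernel, it is the pull-back of a closed invariant $(1,1)$-form on $G/T$. Its coefficients $x_\alpha-z_i$ must then satisfy the K\"ahler equations, although they need not be positive.
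\end{remark}

\section{Appendix: Roots}\label{roots}

We collect the textbook facts used above (see \cite[Chapter III]{Hlg} or \cite[Chapter II]{Knp}). The root space decomposition is
$$
\ggo^c=\tg^c\oplus\bigoplus_{\alpha\in\Delta}\CC E_\alpha, \qquad [A,E_\alpha]=\alpha(A)E_\alpha, \quad\forall A\in\tg^c.
$$
By \emph{weight vectors} we mean the $E_\alpha$, of weight $\alpha$, and the elements of $\tg^c$, of weight $0$. We normalize the $E_\alpha$ so that $\kil(E_\alpha,E_{-\alpha})=1$. The vectors $H_\alpha:=[E_\alpha,E_{-\alpha}]$ span $\tg^c$. If $\alpha,\beta,\alpha+\beta\in\Delta$, then
$$
[E_\alpha,E_\beta]=N_{\alpha,\beta}E_{\alpha+\beta}, \qquad N_{\alpha,\beta}\ne0.
$$
The set $\Delta$ is the disjoint union of the root systems $\Delta_i$ of the ideals $\ggo_i$, and three roots $\alpha,\beta,\alpha+\beta$ always lie in the same $\Delta_i$. We set $\Delta_i^+:=\Delta_i\cap\Delta^+$.

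A positive root is \emph{simple} if it is not a sum of two positive roots. Each $\alpha\in\Delta_i^+$ has a unique expression $\sum_j k^\alpha_j\alpha_j$ in terms of the simple roots of $\Delta_i$. The coefficients are nonnegative integers, and their sum is the \emph{height} of $\alpha$.

Lastly, if $\{e_k\}$ is a $(-\kil)$-orthonormal basis of $\ggo$, then
\begin{equation}\label{cas}
\sum_k[e_k,[Z,e_k]]=Z, \qquad\forall Z\in\ggo.
\end{equation}
Indeed, for any $W\in\ggo$,
$$
\sum_k\kil([e_k,[Z,e_k]],W)=-\sum_k\kil(e_k,[Z,[W,e_k]])=\tr(\ad Z\ad W)=\kil(Z,W).
$$

\end{document}
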